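\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rk}{\mathcal{P}}
\newcommand{\rsd}{\mathrm{RSD}}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{titlepage}
\title{Ordinally Efficient Assignment with Exchangeable Beliefs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{empty}

\begin{abstract}
Bogomolnaia and Moulin proved that, with four or more agents, no random assignment mechanism is strategy-proof, ordinally efficient, and treats equals equally. Dasgupta and Mishra showed that the conflict disappears if strategy-proofness is weakened to ordinal Bayesian incentive compatibility under the uniform prior. They asked whether this extends to generic priors, and argued that no single mechanism can work for an open set of priors. We show that it does extend. For up to six agents, one mechanism satisfies all three requirements under every i.i.d.\ prior, and even under every exchangeable belief; this disproves the claimed impossibility. For every larger number of agents, we construct such a mechanism for each prior in an explicit open set, whose measure tends to one as the market grows. Our mechanisms give every agent exactly her interim lottery under random serial dictatorship.
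\end{abstract}
\end{titlepage}

\section{Introduction}

When $n$ objects are divided among $n$ agents by lottery, one would like the lottery to be efficient, fair, and immune to manipulation. The theorem of Bogomolnaia and Moulin \cite{BM01} says that for $n\ge4$ we cannot have all three. No mechanism is \emph{strategy-proof}, \emph{ordinally efficient} (the agents cannot all gain by trading probability shares), and satisfies \emph{equal treatment of equals} (agents who report the same ranking get the same lottery). The two standard mechanisms each give up one requirement. Random serial dictatorship (RSD) \cite{AS98} is not ordinally efficient; in fact, the fraction of profiles at which it is efficient tends to zero \cite{Man09}. The probabilistic serial mechanism \cite{BM01} is not strategy-proof.

Strategy-proofness guards against an agent who knows every other report. A natural alternative is \emph{ordinal Bayesian incentive compatibility} (OBIC) \cite{dAP88}: the other rankings are drawn independently from a prior, and in expectation the truth must stochastically dominate every lie. Dasgupta and Mishra \cite{DM20} proved that the probabilistic serial mechanism is OBIC under the uniform prior. Their proof uses the symmetry of that prior, and they asked whether the possibility extends to generic priors. As a partial negative answer, they state that for $n\ge4$ no ordinally efficient mechanism that treats equals equally is OBIC for all priors in an open set \cite[Corollary 2]{DM20}.

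\paragraph{Can Bayesian incentives help beyond the uniform prior?} We show that they can. Call a belief about the other reports \emph{exchangeable} if it is unchanged when the other agents are permuted; this covers all i.i.d.\ beliefs and all mixtures of them. Call a profile \emph{crowded} if every ranking that occurs in it occurs at least twice.

\begin{theorem}[Informal]
For every $n$ there is a mechanism that treats equals equally, is OBIC under every exchangeable belief, and is ordinally efficient at every profile that is not crowded. For $n\le6$ it is ordinally efficient at every profile.
\end{theorem}

The mechanism does not depend on the beliefs, and the agents need not share them. For $n=4,5,6$ it is a counterexample to the impossibility stated in \cite{DM20}. The argument given there is valid for \emph{anonymous} mechanisms, and our mechanism is not anonymous; Section \ref{sec:anon} identifies the step that fails.

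\paragraph{Efficiency at all profiles, for any number of agents.} Crowded profiles are rare: they make up at most an $(n!)^{1-\lceil n/2\rceil}$ fraction of all profiles. If the designer knows the prior and the prior is not too uneven, this exception can be removed at no cost in incentives.

\begin{theorem}[Informal]
For every $n\ge7$ there is an open set of priors, containing the uniform prior, for each of which some mechanism is OBIC, treats equals equally, and is ordinally efficient at every profile. The set contains all priors within a factor $(n!)^{1/3-o(1)}$ of uniform, and its measure tends to one as $n$ grows.
\end{theorem}

Thus, for every market size, the uniform prior is not an isolated exception. One question remains that we do not settle: whether, for $n\ge7$, the three requirements are compatible under \emph{every} prior.

\subsection{Our Construction}

Under an exchangeable belief, all rearrangements of the other reports are equally likely. So a mechanism has the incentives of RSD as soon as it agrees with RSD \emph{on average} over these rearrangements. We use this freedom to replace most of the coin tosses of RSD by information about who reported what.

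\paragraph{Step 1: Matching RSD on average.} RSD is inefficient because it mixes many picking orders at one profile. A single order is efficient, and there are exactly as many sequences of rankings to pick in as there are ways to hand the reported rankings to the agents. This suggests using a different order at each arrangement. But an agent knows her own report, and conditioning on it must reveal nothing about the order. We therefore use the same outcome at all cyclic shifts of a profile, which leaves us a factor of $n$ short of the randomness that RSD needs.

The missing factor can be supplied without any loss of efficiency. We prove that if $n-1$ agents pick in a fixed order and the remaining agent is inserted at a \emph{random} position, the resulting lottery is ordinally efficient. This gives the following mechanism. Seat the agents around a table, and find a ranking that only one agent reported. Let the others pick in clockwise order starting after that agent, insert that agent at a uniformly random position, and average the lotteries of agents with identical reports. For small $n$, other partitions of the profiles handle the case in which no ranking is unique.

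\paragraph{Step 2: Removing the exception.} At crowded profiles we switch to an arbitrary efficient outcome. This perturbs the interim lotteries slightly. OBIC imposes equalities between interim probabilities, so even a slight error breaks it. We cancel the error exactly by tilting the position of the inserted agent at uncrowded profiles. The insertion lemma holds for every distribution of that position, so efficiency is preserved.

\paragraph{Discussion.} Our mechanisms give each agent the same interim lottery as RSD, so nobody gains from them in expectation. What they show is that the ordinal inefficiency of RSD is not the price of Bayesian incentives and equal treatment: the same interim lotteries can be delivered with no improving trade left at any profile. The price we do pay is anonymity. Agents with equal reports are treated equally, but their common lottery may depend on who made the other reports.

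\subsection{Other Related Work}

For deterministic voting rules, Majumdar and Sen \cite{MS04} show that OBIC is permissive under the uniform prior and forces dictatorship under generic independent priors. McLennan \cite{McL11} shows that an anonymous, efficient voting rule that is truthful under all i.i.d.\ beliefs is a random dictatorship. In assignment, earlier ways around the impossibility use many copies of each object \cite{KM10,CK10} or restrict the agents' utility functions \cite{MS21}. We keep one copy of each object and allow all utility functions.

Using the other agents' reports in place of coins is a form of purification; see Chen, He, Li and Sun \cite{CHLS19}, whose equivalence of stochastic and deterministic mechanisms relies on atomless types. Here types are finite, and equal treatment makes some randomization unavoidable. Birrell and Pass \cite{BP11} turn approximate truthfulness into exact truthfulness by mixing in a strictly truthful rule. Step 2 has the same goal, but mixing in another mechanism would in general destroy ordinal efficiency. Finally, Basteck and Ehlers \cite{BE25} and Cs\'aji and Pej\'o \cite{CP26} study whether RSD can be improved while keeping dominant strategies, the latter by recoupling its random draws. That is a different question from ours.

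\subsection{Outline of Paper}

Section \ref{sec:prelim} fixes the model. Section \ref{sec:main} presents our framework, its instances, and the correction for a given prior. Section \ref{sec:anon} explains why anonymity has to be dropped. Proofs are deferred to the appendices.

\section{Preliminaries}\label{sec:prelim}

There are $n\ge2$ agents and a set $O$ of $n$ objects. Let $\Rk$ be the set of strict rankings of $O$; a \emph{profile} is an element $P\in\Rk^n$. An \emph{assignment} is a doubly stochastic matrix whose row $i$ is the lottery of agent $i$. A \emph{mechanism} $f$ maps profiles to assignments, and $f_i(P)$ denotes row $i$ of $f(P)$. For $x\in\R^O$ and $A\subseteq O$ we write $x(A)=\sum_{a\in A}x(a)$, and $e_a$ is the unit vector of object $a$.

A lottery $x$ \emph{dominates} a lottery $y$ under a ranking $t$ if $x(A)\ge y(A)$ whenever $A$ consists of the $k$ best objects under $t$, for some $k$. An assignment $X$ is \emph{ordinally efficient} at $P$ if there is no assignment $Y\ne X$ such that $Y_i$ dominates $X_i$ under $P_i$ for all $i$. A mechanism \emph{treats equals equally} if $P_i=P_j$ implies $f_i(P)=f_j(P)$. It is \emph{anonymous} if permuting the reports permutes the lotteries in the same way.

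The \emph{census} $M$ of a profile is the multiset of its rankings. We write $n_t$ for the multiplicity of ranking $t$, and $W(M)$ for the set of sequences with census $M$. A \emph{share matrix} for $M$ is a nonnegative matrix $Z$ with rows $Z(t)\in\R^O$, $t\in\Rk$, such that row $t$ sums to $n_t$ and every column sums to one. At a profile $P\in W(M)$ it defines the assignment in which agent $i$ gets $Z(P_i)/n_{P_i}$. A mechanism defined by share matrices automatically treats equals equally.

We say that $Z$ is \emph{ordered by} an enumeration $o_1,\dots,o_n$ of the objects if, whenever $Z(t)(o_l)>0$, the ranking $t$ places $o_l$ above all of $o_{l+1},\dots,o_n$. We call $Z$ \emph{ordered} if it is ordered by some enumeration. A mixture of matrices ordered by the same enumeration is again ordered by it. The next lemma is one direction of the acyclicity criterion of \cite{BM01}.

\begin{lemma}\label{lem:ordered}
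The assignment defined by an ordered share matrix is ordinally efficient.
\end{lemma}

A sequence $\omega\in W(M)$ can also be read as a \emph{picking order}: at step $l$, the best remaining object under $\omega_l$ is removed. Let $S(\omega)$ be the share matrix that gives each object to the ranking that picked it. It is ordered by the sequence of picks. RSD lets the agents pick in a uniformly random order, so it is the mechanism with share matrix
\[
R(M)=\frac1{|W(M)|}\sum_{\omega\in W(M)}S(\omega).
\]
RSD is \emph{strategy-proof}: whatever the others report, an agent's truthful lottery dominates her lottery from any other report.

\subsection{Incentive Compatibility with respect to Beliefs}

A \emph{belief} is a distribution $\psi$ on $\Rk^{n-1}$. It is \emph{exchangeable} if it is invariant under permutations of the coordinates. The \emph{interim lottery} of agent $i$ from reporting $t$ is $\E_{P_{-i}\sim\psi}[f_i(t,P_{-i})]$. A \emph{prior} is a distribution $\phi$ on $\Rk$, and it induces the exchangeable belief $\phi^{n-1}$.

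\begin{definition}[OBIC]
A mechanism is \emph{OBIC under $\psi$} if, for every agent and all $t,t'\in\Rk$, her interim lottery from reporting $t$ dominates under $t$ her interim lottery from reporting $t'$.
\end{definition}

Any mechanism that has the same interim lotteries as RSD under $\psi$ is OBIC under $\psi$.

\section{Ordinally Efficient Mechanisms with the Incentives of RSD}\label{sec:main}

We first describe a general way of matching RSD on average, one census at a time. We then apply it to several kinds of census. Finally, we show how to correct the remaining ones when the prior is known.

\subsection{Our General Framework}\label{sec:framework}

The framework has two ingredients. The first is a partition of the profiles whose classes are uninformative about any single report.

\begin{definition}[Balanced partition]
A partition of $W(M)$ is \emph{balanced} if, for every class $C$, agent $i$ and ranking $t$, exactly $|C|\,n_t/n$ of the profiles $P\in C$ have $P_i=t$.
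\end{definition}

\begin{theorem}[Our general framework]\label{thm:framework}
Suppose that for each census $M$ we have a balanced partition of $W(M)$ and a share matrix $Z_C$ for each class $C$, such that
\begin{equation}\label{eq:avg}
\sum_C|C|\,Z_C=|W(M)|\,R(M).
\end{equation}
Then the mechanism that uses $Z_C$ at every profile in $C$ has the same interim lotteries as RSD under every exchangeable belief.
\end{theorem}

The partition with a single class gives RSD itself. The second ingredient supplies ordered matrices for finer partitions. Fix a ranking $s$ in $M$, and let $M-s$ be $M$ with one copy of $s$ removed. For $u\in W(M-s)$ and $1\le p\le n$, let $u^{p}\in W(M)$ be obtained by inserting $s$ into $u$ so that it occupies position $p$. Put
\[
I(u)=\frac1n\sum_{p=1}^nS(u^p).
\]

\begin{lemma}[Insertion lemma]\label{lem:insert}
For each $u\in W(M-s)$, the matrices $S(u^1),\dots,S(u^n)$ are all ordered by one enumeration. In particular, every mixture of them is ordered. Moreover, the average of $I(u)$ over $u\in W(M-s)$ is $R(M)$.
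\end{lemma}

Since $|W(M-s)|=|W(M)|\,n_s/n$, we obtain the following recipe. \emph{If $W(M)$ has a balanced partition into classes of size $n/n_s$, match the classes bijectively with the sequences $u\in W(M-s)$, and use $I(u)$ on the class matched with $u$.} These matrices are ordered and satisfy \eqref{eq:avg}.

See Appendix \ref{app:framework} for the proofs.

\subsection{Examples of our General Framework}\label{sec:examples}

\begin{example}[{\bf A unique ranking}]\label{ex:unique}
Suppose $M$ is not crowded. Fix in advance a linear order on $\Rk$, and call the first ranking $s$ with $n_s=1$ the \emph{marker}. The $n$ cyclic shifts of a profile in $W(M)$ are distinct, and each agent reports $t$ in exactly $n_t$ of them. So the orbits under cyclic shifts form a balanced partition into classes of size $n$. If agent $k$ reports the marker, we match the orbit of $P$ with
\[
u(P)=(P_{k+1},\dots,P_n,P_1,\dots,P_{k-1}).
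\]
This is a bijection between the orbits and $W(M-s)$. Computing $I(u(P))$ takes only $n$ runs of serial dictatorship.
\end{example}

\begin{example}[{\bf Equal multiplicities}]\label{ex:equal}
Suppose $M$ consists of $r$ rankings, each with multiplicity $n/r$. Fix a cyclic permutation of these rankings and apply it to all entries of a profile at once. Each orbit has $r$ profiles, and each agent reports each ranking in exactly one of them. So the orbits form a balanced partition into classes of size $r=n/n_s$, and the recipe applies.

For instance, let two agents report $t=abcd$ and two report $s=badc$. This is the standard profile at which RSD is inefficient: it gives the former agents $(\frac5{12},\frac1{12},\frac5{12},\frac1{12})$, although all four agents would gain by trading away their second and fourth choices. Our mechanism looks at who agrees with agent 1:
\begin{center}
\renewcommand{\arraystretch}{1.3}
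\begin{tabular}{c|c|c|c}
agent 1 agrees with & $u$ & lottery for $abcd$ & lottery for $badc$\\ \hline
agent 2 & $(t,t,s)$ & $(\frac12,\frac14,\frac14,0)$ & $(0,\frac14,\frac14,\frac12)$\\
agent 3 & $(t,s,t)$ & $(\frac12,0,\frac12,0)$ & $(0,\frac12,0,\frac12)$\\
agent 4 & $(s,t,t)$ & $(\frac14,0,\frac12,\frac14)$ & $(\frac14,\frac12,0,\frac14)$
\end{tabular}
\end{center}
Lotteries are listed in the order $a,b,c,d$. Each row is ordinally efficient. Given her own report, every agent finds the three rows equally likely, and their average is the RSD assignment.
\end{example}

\begin{example}[{\bf Two rankings}]\label{ex:two}
Suppose $M$ consists of two rankings $s$ and $t$, and $n_s$ divides $n$. Identify a profile with the set of agents who report $s$. Baranyai's theorem \cite{Bar75} states that if $k$ divides $n$, then the $k$-element subsets of an $n$-element set can be divided into classes, each of which is a partition of the set. With $k=n_s$, these classes form a balanced partition into classes of size $n/n_s$, and the recipe applies.
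\end{example}

For $n\le6$, only one kind of census is not covered by these examples. We treat it directly.

\begin{lemma}\label{lem:five}
If $n=5$ and $M$ has multiplicities $2$ and $3$, then $W(M)$ has a balanced partition with ordered share matrices satisfying \eqref{eq:avg}.
\end{lemma}

Putting the cases together gives our first result.

\begin{theorem}\label{thm:free}
For every $n$ there is a mechanism $f$ with the following properties:
\begin{enumerate}
\item $f$ treats equals equally.
\item Under every exchangeable belief, $f$ has the same interim lotteries as RSD. In particular, $f$ is OBIC under every prior.
\item $f$ is ordinally efficient at every profile that is not crowded. If $n\le6$, it is ordinally efficient at every profile.
\end{enumerate}
\end{theorem}

See Appendix \ref{app:framework} for the proofs of Lemma \ref{lem:five} and Theorem \ref{thm:free}.

\subsection{Achieving Efficiency at Every Profile via Tilted Insertions}\label{sec:tilt}

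We now fix $n\ge3$ and a prior $\phi$ with full support. Fix also a ranking $h$ and its reverse $\bar h$; we call these two rankings \emph{hubs}. Three quantities govern the correction:
\begin{itemize}
\item $\mu=\min_t\phi(t)$.
\item $\beta$ is the probability that a profile drawn from $\phi^n$ is crowded.
\item $\lambda=\min_{a\ne b}\lambda_{ab}$. Here $\lambda_{ab}$ is the probability that $n-2$ independent draws from $\phi$ include no hub and, picking in turn, leave exactly $a$ and $b$.
\end{itemize}
Roughly, $\beta$ measures the error created at crowded profiles, and $\mu^2\lambda$ measures how much error one kind of tilt can absorb.

\begin{theorem}\label{thm:prior}
If $n^2\beta\le\mu^2\lambda$, then there is a mechanism that treats equals equally, is ordinally efficient at every profile, and has the same interim lotteries as RSD under $\phi$. In particular, it is OBIC under $\phi$.
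\end{theorem}

The condition is mild, because a crowded profile requires about $n/2$ coincidences.

\begin{corollary}\label{cor:priors}
Let $n\ge7$, $c=\lceil n/2\rceil$, and
\[
K_n=\left(\frac{2\,(n!)^{c-3}}{n^4}\right)^{1/(n+c)}.
\]
\begin{enumerate}
\item We have $K_n>1$ and $K_n=(n!)^{1/3-o(1)}$. The condition of Theorem \ref{thm:prior} holds whenever $1/K_n\le n!\,\phi(t)\le K_n$ for all $t$.
\item If $\phi$ is drawn uniformly from the simplex of priors, then $n^2\beta<\mu^2\lambda$ with probability tending to one as $n\to\infty$.
\end{enumerate}
\end{corollary}

For example, $K_{10}>4$ and $K_{20}>10^4$. The open set promised in the introduction is the interior of the set of priors satisfying the condition of Theorem \ref{thm:prior}. See Appendix \ref{app:tilt} for the proofs.

\section{Impossibility for Anonymous Mechanisms}\label{sec:anon}

Theorem \ref{thm:free} contradicts Corollary 2 of \cite{DM20} for $n=4,5,6$. (We refer to the arXiv version of that paper.) This section explains the discrepancy; the rest of the paper does not depend on it.

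Let $t$ and $t'$ differ by a swap of two adjacent objects, and let $a$ be any other object. OBIC under $\phi$ implies
\begin{equation}\label{eq:poly}
\sum_{P_{-i}}\Big(\prod_{j\ne i}\phi(P_j)\Big)\big[f_i(t,P_{-i})(a)-f_i(t',P_{-i})(a)\big]=0.
\end{equation}
If this holds on an open set of priors, then the left side is the zero polynomial in $\phi$. Lemma 1 of \cite{DM20} concludes that every bracket vanishes. However, all rearrangements of $P_{-i}$ contribute to the same monomial, so only the \emph{sum} of their brackets must vanish. Our mechanisms exploit exactly this slack. For anonymous mechanisms the brackets in each sum are equal, and the argument of \cite{DM20} goes through.

\begin{theorem}[after Dasgupta and Mishra \cite{DM20}]\label{thm:anon}
Let $n\ge4$. No anonymous mechanism is ordinally efficient at every profile and OBIC under all priors in a nonempty open set.
\end{theorem}

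See Appendix \ref{app:anon} for the proof. Hence anonymity cannot be added to Theorem \ref{thm:free} for $n=4,5,6$.

\appendix

\section{Proofs for Sections \ref{sec:prelim}, \ref{sec:framework} and \ref{sec:examples}}\label{app:framework}

\begin{proof}[Proof of Lemma \ref{lem:ordered}]
Let $X$ be the assignment defined by a share matrix ordered by $o_1,\dots,o_n$, and suppose $Y_i$ dominates $X_i$ under $P_i$ for every $i$. Fix $l$ and put $B=\{o_1,\dots,o_l\}$. We claim that $Y_i(B)\ge X_i(B)$ for every $i$.

This is clear if $X_i(B)=0$. Otherwise, let $a$ be the last object of $B$ in the support of $X_i$, and let $U$ be the set of objects that $i$ ranks at least as high as $a$. Agent $i$ prefers $a$ to all later objects, so $U\subseteq B$. She prefers every earlier object in her support to $a$, so $X_i(B)=X_i(U)$. Hence $Y_i(B)\ge Y_i(U)\ge X_i(U)=X_i(B)$.

Both $\sum_iY_i(B)$ and $\sum_iX_i(B)$ equal $l$. So $Y_i(B)=X_i(B)$ for all $i$ and $l$, which gives $Y=X$.
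\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:framework}]
Fix an agent $i$ and a report $t$. Under an exchangeable belief, conditional on the census of the other reports, the profile $(t,P_{-i})$ is uniform on $\{P\in W(M):P_i=t\}$, where $M$ is that census together with $t$. This set has $|W(M)|\,n_t/n$ elements, of which $|C|\,n_t/n$ lie in class $C$. So the conditional expected lottery of agent $i$ is
\[
\sum_C\frac{|C|}{|W(M)|}\cdot\frac{Z_C(t)}{n_t}=\frac{R(M)(t)}{n_t},
\]
which is her lottery under RSD. Now average over the census.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:insert}]
Run the picking order $u=(u_1,\dots,u_{n-1})$ by itself. Let $o_l$ be the object picked by $u_l$, let $o_n$ be the object left over, and put $A_l=\{o_l,\dots,o_n\}$. We show that in the run of $u^p$, every step picks the best object, for its ranking, of one of the sets $A_l$. Such an object is ranked above all later objects in the enumeration, so $S(u^p)$ is ordered by $o_1,\dots,o_n$.

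For $l<p$, the step $u_l$ picks $o_l$, its best object in $A_l$. The inserted step then picks its best object in $A_p$. We claim that for every $l\ge p$, the set available to $u_l$ has the form $A_l\setminus\{z\}$ with $z\in A_l$. This is true for $l=p$. Suppose it is true for $l$.
\begin{itemize}
\item If $z\ne o_l$, then $u_l$ picks $o_l$, its best object in $A_l$, and leaves $A_{l+1}\setminus\{z\}$.
\item If $z=o_l$, then the available set is $A_{l+1}$. So $u_l$ picks its best object $z'$ in $A_{l+1}$, and leaves $A_{l+1}\setminus\{z'\}$.
\end{itemize}
In both cases the claim carries over to $l+1$ and the pick has the required form.

For the last assertion, each $\omega\in W(M)$ equals $u^p$ for exactly $n_s$ pairs $(u,p)$, one for each occurrence of $s$ in $\omega$. So if $u$ and $p$ are uniform and independent, then $u^p$ is uniform on $W(M)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:five}]
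Let $n_s=2$ and $n_t=3$. Seat the five agents around a table. Let one class consist of the five profiles in which the two agents reporting $s$ are neighbors, and let the other class consist of the remaining five. Each agent reports $s$ in two profiles of each class, so this partition is balanced. It therefore suffices to divide the ten picking orders into two groups of five so that, within each group, all the matrices $S(\omega)$ are ordered by one enumeration. The two group averages are then ordered and satisfy \eqref{eq:avg}.

Write $t$ as $q_1\succ\dots\succ q_5$. Call $q_m$ a \emph{record} if $s$ ranks it above every $q_l$ with $l>m$. The records cut $\{1,\dots,5\}$ into intervals, which we call \emph{windows}: each window $J$ contains the index of exactly one record $b_J$, as its last element. For $p\in J$, the best object under $s$ among $q_p,\dots,q_5$ is $b_J$.

A picking order is determined by the positions $p<p'$ of $s$. Let $J$ be the window containing $p$. Step $p$ picks $b_J$. There are two cases for step $p'$.
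\begin{itemize}
\item If $p'\notin J$, we call the order \emph{split}. The first $p'-1$ steps remove exactly $q_1,\dots,q_{p'-1}$, so step $p'$ picks the record of the window containing $p'$.
\item If $p'\in J$, the first $p'-1$ steps remove $b_J$ and $q_1,\dots,q_{p'-2}$. So step $p'$ picks the best object under $s$ in $\{q_{p'-1},\dots,q_5\}\setminus\{b_J\}$.
\end{itemize}
We draw two conclusions.
\begin{enumerate}
\item[(i)] If $\omega$ is split, then $s$ receives only records, so $S(\omega)$ is ordered by $q_1,\dots,q_5$.
\item[(ii)] Say that $\omega$ \emph{meets} a window $J$ if $p$ or $p'$ lies in $J$. Then $S(\omega)$ is ordered by the enumeration obtained from $q_1,\dots,q_5$ by moving $b_J$ to the first position of $J$. Indeed, $s$ receives $b_J$, and every other object precedes only objects of larger index, so the condition holds for $t$. For $s$, every record is still ranked above all objects that follow it. An object picked as in the second case comes after $b_J$, so it too is ranked above all objects that follow it.
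\end{enumerate}

Call a window \emph{long} if it has at least two elements. An order that is not split has both positions in one long window. If there is no long window, any division works by (i). If some window has at least four elements, every order meets it, and any division works by (ii).

Suppose there is exactly one long window $J$, of size two or three. At most three orders are not split, and at least seven orders meet $J$. Let the first group consist of five orders that meet $J$, including all those that are not split. Then (ii) applies to the first group and (i) to the second.

Finally, suppose there are two long windows $J$ and $J'$. Together they contain at least four positions, so every order meets at least one of them. At most three orders miss $J$, and at most three miss $J'$. So we can put five orders that meet $J$ in one group and five that meet $J'$ in the other, and (ii) applies to both.
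\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
For each census, use the first of Examples \ref{ex:unique}, \ref{ex:equal}, \ref{ex:two} and Lemma \ref{lem:five} that applies. If none applies, use a single class and the matrix $R(M)$. The mechanism is defined by share matrices, which gives Property 1. Theorem \ref{thm:framework} gives Property 2.

By Lemmas \ref{lem:ordered} and \ref{lem:insert}, the mechanism is ordinally efficient whenever one of the four constructions applies. Example \ref{ex:unique} covers every census that is not crowded. For $n\le6$, the possible multiplicities of a crowded census are
\[
(n),\quad(2,2),\quad(3,3),\quad(2,2,2),\quad(2,4),\quad(2,3).
\]
Example \ref{ex:equal} covers the first four, Example \ref{ex:two} the fifth, and Lemma \ref{lem:five} the sixth. This gives Property 3.
\end{proof}

\section{Proofs for Section \ref{sec:tilt}}\label{app:tilt}

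\begin{proof}[Proof of Theorem \ref{thm:prior}]
Choose the linear order on $\Rk$ in Example \ref{ex:unique} so that it begins with the two hubs. We consider mechanisms whose share matrix $Z_P$ at profile $P$ has the following form.
\begin{itemize}
\item If $P$ is crowded with census $M$, then $Z_P=S(\omega_M)$ for a fixed $\omega_M\in W(M)$.
\item Otherwise, $Z_P$ is a mixture of $S(u^1),\dots,S(u^n)$, where $u=u(P)$ and the weights depend only on $u$ and the marker.
\end{itemize}
Every such mechanism treats equals equally, and it is ordinally efficient at every profile by Lemmas \ref{lem:ordered} and \ref{lem:insert}. Moreover, $Z_P$ is unchanged by cyclic shifts of $P$. Hence all agents have the same interim lottery $q(t)$ from reporting $t$, and
\[
\E_{P\sim\phi^n}[Z_P(t)]=n\,\phi(t)\,q(t).
\]
The same identity holds for RSD. Since $\phi$ has full support, it suffices to choose the weights so that the \emph{error matrix}
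\[
D=\E_{P\sim\phi^n}[Z_P-R(M)]
\]
vanishes, where $M$ denotes the census of $P$.

\paragraph{The initial error.} Start with uniform weights. Conditional on a census that is not crowded, $u(P)$ is uniform, so by Lemma \ref{lem:insert} only crowded profiles contribute to $D$. All rows and columns of $D$ sum to zero. Let $\beta_t=\E[n_t\cdot\mathbf 1\{P\text{ is crowded}\}]$, so that $\sum_t\beta_t=n\beta$. Row $t$ of a share matrix is nonnegative and sums to $n_t$. Therefore
\begin{equation}\label{eq:err}
|D(t)(A)|\le\beta_t\qquad\text{for all }t\in\Rk,\ A\subseteq O.
\end{equation}

\paragraph{Trades.} A \emph{trade} is a triple $(g,t,\{a,b\})$ in which $g$ is a hub, $t$ is not a hub, and $g$ and $t$ rank $a$ and $b$ in the same order, say $a$ above $b$. Its \emph{event} is the set of profiles in which some agent reports $g$ and, reading cyclically after that agent:
\begin{itemize}
\item the first $n-2$ reports include no hub and, picking in turn, leave exactly $a$ and $b$;
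\item the last report is $t$.
\end{itemize}
In such a profile exactly one agent reports a hub, so $g$ is the marker. The events of distinct trades are disjoint, and this one has probability $n\,\phi(g)\phi(t)\lambda_{ab}\ge n\mu^2\lambda$.

On this event, the orders $u^{n-1}$ and $u^n$ differ only in their last two steps. In the first, $g$ gets $a$ and $t$ gets $b$; in the second, $t$ gets $a$ and $g$ gets $b$. Change the weights of positions $n-1$ and $n$ to $1/n+\delta$ and $1/n-\delta$, where $|\delta|\le1/n$. This adds $x(e_a-e_b)$ to row $g$ of $D$ and subtracts it from row $t$, where $x$ is $\delta$ times the probability of the event. So each trade can move any multiple $x(e_a-e_b)$ with $|x|\le\mu^2\lambda$ between its two rows, independently of all other trades. We now cancel $D$ by moves with $|x|\le n^2\beta$.

\paragraph{Clearing the rows other than the hubs.} Let $t$ be a ranking $a_1\succ\dots\succ a_n$ that is not a hub. Since $D(t)$ sums to zero,
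\[
D(t)=\sum_{k=1}^{n-1}x_k(e_{a_k}-e_{a_{k+1}}),\qquad x_k=D(t)(\{a_1,\dots,a_k\}),
\]
and $|x_k|\le\beta_t$ by \eqref{eq:err}. Exactly one hub agrees with $t$ on the pair $\{a_k,a_{k+1}\}$. Move the $k$th term from row $t$ to that hub. Doing this for all $t$ and $k$ uses each trade at most once, with $|x|\le n\beta$.

Only the two hub rows now remain. The columns still sum to zero, so these rows are $v$ for $h$ and $-v$ for $\bar h$, where $v$ sums to zero. Each move changed $v(A)$ by at most its $|x|$. Hence, for every $A\subseteq O$,
\[
|v(A)|\le\beta_h+(n-1)\sum_{t\ne h,\bar h}\beta_t\le n(n-1)\beta.
\]

\paragraph{Clearing the hubs.} Write $h$ as $h_1\succ\dots\succ h_n$. As before, $v=\sum_{k=1}^{n-1}y_k(e_{h_k}-e_{h_{k+1}})$ with $|y_k|\le n(n-1)\beta$. Fix $k$, put $a=h_k$ and $b=h_{k+1}$, and let $z$ be any third object. Let $t_k$ be $\bar h$ with the adjacent objects $a$ and $b$ swapped. Then $t_k$ is not a hub. It agrees with $h$ on $\{a,b\}$, and with $\bar h$ on $\{a,z\}$ and $\{z,b\}$.

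Move $y_k(e_a-e_b)$ from row $h$ to row $t_k$. Then move $y_k(e_a-e_z)$ and $y_k(e_z-e_b)$ from row $t_k$ to row $\bar h$. Row $t_k$ returns to zero, and the net effect is to move the $k$th term of $v$ from $h$ to $\bar h$. After all $k$ have been treated, $D=0$.

The rankings $t_k$ are distinct, so this stage also uses each trade at most once. The total amount moved by any one trade is at most $n\beta+n(n-1)\beta=n^2\beta\le\mu^2\lambda$ in absolute value, which is within its capacity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:priors}]
Put $m=n!$ and $\nu=\max_t\phi(t)$. A crowded profile partitions the agents into at most $\lfloor n/2\rfloor$ blocks of equal reports. For a given partition with $r$ blocks, the probability that reports agree within each block is at most $\nu^{n-r}$. There are at most $m$ partitions, so
\begin{equation}\label{eq:beta}
\beta\le m\,\nu^{c}.
\end{equation}

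\paragraph{Part 1.} For $n\ge7$ we have $c\ge4$ and $2m>n^4$, so $K_n>1$. The asymptotic formula holds because $(c-3)/(n+c)\to1/3$.

Under the uniform prior, the pair left by $n-2$ picks is uniformly distributed, and the probability that some draw is a hub is at most $2(n-2)/m$. So under the uniform prior
\[
\lambda_{ab}\ge\frac2{n(n-1)}-\frac{2(n-2)}m\ge\frac2{n^2},
\]
where the last inequality is equivalent to $(n-3)!\ge n$. Now let $K=K_n$ and suppose $1/K\le m\phi(t)\le K$ for all $t$. Then $\lambda\ge2K^{-(n-2)}/n^2$, $\mu\ge1/(Km)$ and $\nu\le K/m$. Using \eqref{eq:beta} and the identity $K^{n+c}=2m^{c-3}/n^4$, we get
\[
n^2\beta\le n^2K^cm^{1-c}=\frac2{n^2m^2K^n}\le\mu^2\lambda.
\]

\paragraph{Part 2.} If $\phi$ is uniform on the simplex, then the mass of any $k$ rankings has the $\mathrm{Beta}(k,m-k)$ distribution. In particular, $\Pr[\phi(t)>x]=(1-x)^{m-1}$. By union bounds,
\[
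\Pr[\mu<m^{-3}]\le1/m\qquad\text{and}\qquad\Pr[\nu>m^{-1/2}]\le m(1-m^{-1/2})^{m-1},
\]
and both bounds tend to zero.

For an object $o$, consider the rankings that place $o$ first and are not hubs. There are $(n-1)!$ or $(n-1)!-1$ of them, so their mass has mean at least $3/(4n)$ and variance at most $1/(nm)$. By Chebyshev's inequality, with probability at least $1-16n^2/m$ all $n$ of these masses are at least $1/(2n)$. In that case $\lambda\ge(2n)^{-(n-2)}$, because $a$ and $b$ are left whenever the first choices of the $n-2$ draws are the other objects in a fixed order.

Thus, with probability tending to one,
\[
n^2\beta\le n^2m^{1-n/4}\qquad\text{and}\qquad\mu^2\lambda\ge m^{-6}(2n)^{-(n-2)}.
\]
For large $n$ we have $n^2(2n)^{n-2}\le m^2<m^{n/4-7}$, so $n^2\beta<\mu^2\lambda$.
\end{proof}

\section{Proof of Theorem \ref{thm:anon}}\label{app:anon}

We use Theorem 1 of Mennle and Seuken \cite{MS20}. Call a mechanism \emph{upper and lower invariant} if, whenever an agent swaps two adjacent objects in her report, her probabilities for all other objects stay the same. Their theorem says that for $n\ge4$ no such mechanism is ordinally efficient and treats equals equally.

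\begin{proof}
Let $f$ be anonymous and OBIC under all priors in a nonempty open set. Suppose $t$ and $t'$ differ by an adjacent swap. If a set $A$ consists of the $k$ best objects under both rankings, then the two incentive constraints force the interim probabilities of $A$ to be equal. Taking differences of such sets gives \eqref{eq:poly} for every object $a$ not involved in the swap.

The left side of \eqref{eq:poly} is a homogeneous polynomial in $\phi$ that vanishes on an open subset of the simplex, so all its coefficients are zero. The coefficient of a monomial is the sum of the brackets over all $P_{-i}$ with a given census. By anonymity these brackets are equal, so each of them is zero. Hence $f$ is upper and lower invariant. An anonymous mechanism treats equals equally, so $f$ is not ordinally efficient at every profile.
\end{proof}

\end{document}
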